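\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pr}{\mathord{\downarrow}}
\newcommand{\restate}[3]{\par\bigskip\noindent{\bf #1~\ref{#2}.} {\em #3}\par\smallskip}

\begin{document}

\title{Nonsymmetric prenucleoli, the positive core,\\ and nonstandard weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sobolev showed that, with infinitely many potential players, the
prenucleolus is the only single-valued solution for transferable-utility
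games that is covariant, consistent, and anonymous. The consequences of
dropping anonymity are considered. Every solution that satisfies the
remaining axioms is shown to select from the \emph{positive core}, which
settles a question left open by Orshan and Sudh\"olter. In particular,
it selects from the core whenever the core is nonempty. Conversely,
every covariant and consistent selection from the positive core extends
to any larger universe of players. If each player has infinitely many
peers, the solutions are classified completely: they maximize a weighted
sum of payoffs over the positive core, and break ties as the nucleolus
does. In general, the weights must be nonstandard.
\end{abstract}

\section{Introduction}

The prenucleolus is one of the standard ways of dividing the worth of a
cooperative game. It makes the largest complaint of a coalition as small
as possible, then the second largest, and so on (Schmeidler 1969). Its
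best-known justification is a theorem of Sobolev (1975): if there are
infinitely many potential players, then it is the only single-valued
solution that is \emph{covariant} (it does not depend on the unit or the
origins of utility), \emph{consistent} (no group of players would
redivide its share), and \emph{anonymous}. Orshan (1993) showed that
anonymity can be weakened to equal treatment of players who are
substitutes. However, players often differ in ways that the game does
not record, such as seniority, and then neither assumption is
appropriate.

What is left of Sobolev's theorem if no symmetry is assumed? Orshan and
Sudh\"olter (2012) (OS from now on) call a single-valued, covariant, and
consistent solution a \emph{nonsymmetric prenucleolus} (NSPN). They
construct several classes of NSPN's. All of them select from the
\emph{positive core}, the set of allocations at which the positive
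complaints are exactly those at the prenucleolus. OS prove that an NSPN
must select from the positive core provided that it satisfies equal
treatment on some infinite set of players. This leaves open whether the
proviso is needed. Their theorem does not apply, for example, to a
solution that ranks all the players strictly.

I show that the proviso is not needed. If the universe of players is
infinite, then every NSPN selects from the positive core
(Theorem~\ref{main}). Thus, a consistent solution has no freedom in
deciding which coalitions get less than their worth, or by how much. In
particular, it picks a point of the core whenever there is one, although
none of the axioms mentions stability. The result is exact: an NSPN for
finitely many players extends to an infinite universe if and only if it
selects from the positive core (Theorem~\ref{extend}).

I then consider how an NSPN chooses within the positive core. Say that
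two players are \emph{peers} if the solution splits the surplus equally
when they are the only players. Suppose that every player has infinitely
many peers, as happens if the solution depends on a player only through
a characteristic that can be replicated. I show that the solution then
maximizes a fixed weighted sum of payoffs over the positive core, and
breaks ties by the nucleolus criterion (Theorem~\ref{classify}). The
theorems of Sobolev and Orshan are the case of equal weights. The
weights lie in an ordered field that may contain infinitesimals. They
cannot in general be replaced by real weights, or even by a well-ordered
sequence of real weight functions applied lexicographically.

Section~\ref{defs} gives the definitions. Section~\ref{poscore} relates
NSPN's to the positive core, and Section~\ref{weights} relates them to
weighted sums. Section~\ref{discussion} discusses what remains open.
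Complete proofs are in the appendix.

\section{Positive cores, NSPN's, and priority rules}\label{defs}

\subsection{The prenucleolus and the positive core}

Fix a set $U$, the \emph{universe} of players. A \emph{game} on a finite
nonempty set $N \subseteq U$ is a function $v: 2^N \to \R$ with
$v(\emptyset) = 0$. A coalition $S \subseteq N$ is \emph{proper} if it
is neither $\emptyset$ nor $N$. For $x \in \R^N$, let
$x(S) = \sum_{i \in S} x_i$. The game $v - x$ assigns to $S$ its
\emph{excess} $v(S) - x(S)$. The vector $x$ is \emph{efficient} if
$x(N) = v(N)$, and a game $u$ is \emph{normalized} if $u(N) = 0$.

For a normalized game $u$, I write $\max u$ and $\min u$ for its largest
and smallest values on \emph{proper} coalitions, and $u \vee c$ for the
normalized game with value $\max(u(S),c)$ on each proper coalition $S$.
The \emph{level set} of $u$ at height $\alpha$ is
$$\D_\alpha(u) = \{S : S \mbox{ is proper and } u(S) \ge \alpha\}.$$
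The level set at height $\max u$ consists of the \emph{top} coalitions.

A family $\D$ of proper coalitions is \emph{balanced} if there are
positive numbers $\lambda_S$, $S \in \D$, such that
$\sum_{S \ni i} \lambda_S$ does not depend on $i$. The empty family
counts as balanced. The $\lambda_S$'s can be taken to be integers, and a
union of balanced families is balanced. By the theorem of the
alternative, $\D$ is balanced iff every $d \in \R^N$ with $d(N) = 0$
that is nonnegative on $\D$ vanishes on $\D$. Call a normalized game a
\emph{Kohlberg game} if all its level sets are balanced.

Let $\theta(v-x)$ list the excesses of the proper coalitions in
nonincreasing order. I use two classical facts (Schmeidler 1969;
Kohlberg 1971; Sobolev 1975; see Peleg and Sudh\"olter 2007). First,
$\theta(v-x)$ has a unique lexicographic minimizer on each nonempty
compact convex set of efficient vectors. Second, it has a unique
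lexicographic minimizer among all efficient vectors, the
\emph{prenucleolus} $\nu(v)$, and $x = \nu(v)$ iff $v - x$ is a Kohlberg
game.

\begin{definition}
The \emph{positive core} $C_+(v)$ consists of the efficient vectors $x$
such that $(v-x) \vee 0 = (v - \nu(v)) \vee 0$.
\end{definition}

The positive core is a nonempty polytope, and it equals the core if the
core is nonempty; see Orshan and Sudh\"olter (2010). Part (a) of the
next lemma is the usual argument for Kohlberg's criterion.

\begin{lemma}\label{compare}
Suppose that $v$ and $v - x$ are normalized, and that the level sets of
both at heights greater than $\alpha$ are balanced. Then
\begin{itemize}
\item[(a)] $v \vee \alpha = (v-x) \vee \alpha$;
\item[(b)] if $c \le \alpha$ and $c \le \min v$, then
$\min (v-x) \ge 2c - \alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Let $\gamma > \alpha$ be the largest value that
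either game takes on a coalition where they differ. By symmetry, assume
that $v$ takes it. Then $x$ is nonnegative on $\D_\gamma(v)$ and does not
vanish there, a contradiction. For (b), it follows from (a) that each
proper $S$ has $x(S) = 0$ or $v(S) - x(S) \le \alpha$. In either case
$x(S) \ge c - \alpha$. Applying this to $N \setminus S$ gives
$x(S) \le \alpha - c$.
\end{proof}

Taking $\alpha = 0$ shows that an efficient $x$ is in $C_+(v)$ iff the
level sets of $v-x$ at positive heights are balanced. If $0 \in C_+(u)$,
then $C_+(u)$ consists of the vectors $x$ such that
\begin{equation}\label{pc}
x(N) = 0, \qquad x(S) = 0 \mbox{ if } u(S) > 0, \qquad
x(S) \ge u(S) \mbox{ if } u(S) \le 0.
\end{equation}

\subsection{Nonsymmetric prenucleoli}

A \emph{solution} $\sigma$ on $U$ assigns a vector $\sigma(v) \in \R^N$
to every game $v$ on every finite nonempty $N \subseteq U$. Given
$x \in \R^N$ and a nonempty $Q \subseteq N$, the \emph{reduced game}
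$v^{Q,x}$ of Davis and Maschler (1965) is the game on $Q$ with
$v^{Q,x}(Q) = v(N) - x(N \setminus Q)$ and
$$v^{Q,x}(S) = \max_{T \subseteq N \setminus Q} \bigl(v(S \cup T) - x(T)\bigr)
\quad \mbox{for $S$ proper in $Q$.}$$

\begin{definition}
A solution $\sigma$ is an \emph{NSPN} if it satisfies the following
conditions:
\begin{itemize}
\item[COV.] $\sigma(\lambda v + x) = \lambda\sigma(v) + x$ for all
$\lambda > 0$ and $x \in \R^N$.
\item[CON.] If $x = \sigma(v)$, then $\sigma(v^{Q,x})$ is the restriction
of $x$ to $Q$.
\end{itemize}
A game $u$ is \emph{settled} (for $\sigma$) if $\sigma(u) = 0$.
\end{definition}

It is easier to work with the settled games than with $\sigma$. By COV,
the zero game is settled, so the player in a one-person game gets her
worth. Applying CON to a singleton now shows that $\sigma(v)$ is always
efficient, so settled games are normalized. Define the \emph{projection}
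$u \pr Q$ of a normalized game $u$ to be $u^{Q,0}$. Its value on a proper
$S \subset Q$ is the largest value of $u$ on a coalition whose
\emph{trace} on $Q$ (that is, its intersection with $Q$) is $S$. For
efficient $x$, the excesses of $v^{Q,x}$ at $x$ are given by
$(v-x) \pr Q$. Thus, the NSPN's correspond exactly to the classes of
normalized ``settled'' games with the following properties:
\begin{itemize}
\item[S1.] For each game $v$, there is exactly one $x$ such that $v - x$
is settled.
\item[S2.] A positive multiple of a settled game is settled.
\item[S3.] A projection of a settled game is settled.
\end{itemize}

Note that $(u \pr Q) \pr Q' = u \pr Q'$ if $Q' \subseteq Q$. Moreover, if
$d$ is zero outside $Q$ and $d(Q) = 0$, then
\begin{equation}\label{trace}
\begin{array}{c}
\mbox{$d$ is nonnegative (resp., vanishes) on $\D_\alpha(u \pr Q)$ iff}\\
\mbox{$d$ is nonnegative (resp., vanishes) on $\D_\alpha(u)$.}
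\end{array}
\end{equation}
In particular, $\D_\alpha(u \pr Q)$ is balanced if $\D_\alpha(u)$ is. So
the Kohlberg games satisfy S1--3; the corresponding NSPN is $\nu$.

\subsection{Priority rules}

Let $\R^*$ be an ordered field containing $\R$, and let
$p: U \to \R^*$ be a \emph{weight function}. For $x \in \R^N$, let
$p \cdot x = \sum_{i \in N} p_i x_i$. Every point of $C_+(v)$ is a convex
combination of vertices, with real coefficients. Hence $p \cdot x$ has a
maximum on $C_+(v)$, and the maximizers form a polytope, the convex hull
of the maximizing vertices.

\begin{definition}
The \emph{priority rule} $\nu^p$ assigns to $v$ the lexicographic
minimizer of $\theta(v-x)$ among the maximizers of $p \cdot x$ on
$C_+(v)$.
\end{definition}

If $p$ is constant, then $\nu^p = \nu$. If
$p = p^0 + \epsilon p^1 + \cdots + \epsilon^k p^k$, where the $p^j$'s are
real and $\epsilon$ is a positive infinitesimal, then $\nu^p$ first
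maximizes $p^0 \cdot x$, then $p^1 \cdot x$, and so on.

\begin{proposition}\label{priority}
Every priority rule is an NSPN. A normalized game $u$ is settled for
$\nu^p$ iff it satisfies the following conditions:
\begin{itemize}
\item[{\rm P1.}] $\D_\alpha(u)$ is balanced for all $\alpha > 0$.
\item[{\rm P2.}] If $\alpha \le 0$, $d(N) = 0$, and $d$ is nonnegative on
$\D_\alpha(u)$, then $p \cdot d \le 0$, with equality only if $d$
vanishes on $\D_\alpha(u)$.
\end{itemize}
\end{proposition}

\section{Relating NSPN's to the Positive Core}\label{poscore}

\subsection{The finite case}

If $U$ is finite, then games in which everyone takes part are not
projections of larger games. Sudh\"olter (1993) used this to show that
Sobolev's theorem needs an infinite universe. The same device gives
NSPN's that leave the positive core.

\begin{example}\label{finite}
Suppose that $4 \le |U| < \infty$. Choose $d \in \R^U$ with $d(U) = 0$
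whose entries are all $1$ or $-1$, except for a single entry $2$ if $|U|$
is odd. Let $u$ be the normalized game on $U$ whose value on a proper
coalition $S$ is $2$ if $d(S) \ge 0$, and $1$ otherwise. The vector $d$
shows that $\D_2(u)$ is not balanced.

Suppose that $x(U) = 0$ and that $x$ is nonnegative on $\D_2(u)$. The
coalitions with $d(S) = 0$ come in complementary pairs, so $x$ vanishes
on them. Those with two or three members force $x$ to be a multiple of
$d$. Since $d$ has no zero entry, it follows from (\ref{trace}) that
$u \pr Q$ is a Kohlberg game for every proper $Q$.

Now take the class of Kohlberg games, and replace the positive multiples
of $u - \nu(u)$ by those of $u$. The resulting class satisfies S1--3. The
corresponding NSPN assigns $0$ to $u$, although $0 \notin C_+(u)$.
\end{example}

\subsection{The infinite case}

Nothing like Example~\ref{finite} can happen in an infinite universe. The
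main reason is the following lemma, which says that the small excesses
of a settled game can be erased. If $\pi: N \to U$ is injective, let
$\pi u$ be the game on $\pi(N)$ with $(\pi u)(\pi(S)) = u(S)$.

\begin{lemma}\label{floor}
Let $\sigma$ be an NSPN on an infinite universe. If $u$ is settled,
$c > 0$, and $\pi$ is injective, then $\pi(u \vee c)$ is settled.
\end{lemma}

To prove this, I add a copy of each player, and build a game whose
projections on the originals and on the copies are $u$ and $u \vee c$.
The coalitions that supply the floor $c$ do not affect the projection on
the originals. They also give each player and her copy positive
complaints against each other, and on positive complaints the axioms
already force equal treatment.

\begin{theorem}\label{main}
If $U$ is infinite and $\sigma$ is an NSPN on $U$, then
$\sigma(v) \in C_+(v)$ for every game $v$.
\end{theorem}

The idea of the proof is as follows. Lemma~\ref{floor} reduces the
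problem to settled games that are positive on all proper coalitions, and
shows that these can be relabeled freely. Sobolev's argument embeds a
Kohlberg game in a symmetric game $w$. It can be used here only if the
excesses of $w$ at $\sigma(w)$ are known to be positive.
Lemma~\ref{compare}(b) provides this if the values of $w$ are not too far
apart, and the permitted ratio grows geometrically as the argument is
repeated.

\begin{corollary}
Suppose that $U$ is infinite. Every NSPN selects from the core of each
game whose core is nonempty. For every game $v$, the convex hull of
$\{\sigma(v) : \sigma \mbox{ is an NSPN}\}$ is $C_+(v)$.
\end{corollary}

\begin{proof}
Given Theorem~\ref{main}, it suffices to note that each vertex of
$C_+(v)$ is the unique maximizer of $p \cdot x$ for some real $p$, and so
equals $\nu^p(v)$.
\end{proof}

The next result shows that no other restriction on a given set of players
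can be obtained by bringing in new ones.

\begin{theorem}\label{extend}
Let $U$ be infinite and let $R \subseteq U$. An NSPN on $R$ extends to an
NSPN on $U$ iff it selects from the positive core.
\end{theorem}

\subsection{Related Work}

The closest results are those of OS. They prove the conclusion of
Theorem~\ref{main} for NSPN's that satisfy equal treatment on an infinite
set of players. For arbitrary NSPN's, building on Orshan's (1994) study
of nonsymmetric prekernels, they prove that $\sigma(v)$ is in the
\emph{positive prekernel} of Sudh\"olter and Peleg (2000). This is
Lemma~\ref{pairs} below. It involves only pairs of players, and it is
strictly weaker than Theorem~\ref{main}, since it holds for the NSPN of
Example~\ref{finite}. OS also show that an NSPN agrees with the
prenucleolus on games whose prenucleolus lies in the anticore, that is,
leaves no negative excess. The step in my proof that deals with positive
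Kohlberg games overlaps with that result. What is new is
Lemma~\ref{floor}, which connects an arbitrary settled game to such games.

The symmetric embedding (Lemma~\ref{embed}) is due to Sobolev (1975), and
the idea of relabeling a game by duplicating its players is due to Orshan
(1993). Optimizing over the positive core is the known way of
constructing NSPN's; see OS and Peleg and Sudh\"olter (2007). The point
of the next section is that, with replication, there is no other way.

\section{Relating NSPN's to Priority Rules}\label{weights}

Distinct players $i$ and $j$ are \emph{peers} for $\sigma$ if
$\sigma_i(v) - v(\{i\}) = \sigma_j(v) - v(\{j\})$ for every game $v$ on
$\{i,j\}$. Equivalently, a normalized game $u$ on $\{i,j\}$ is settled
iff $u(\{i\}) = u(\{j\})$.

\begin{theorem}\label{classify}
A solution $\sigma$ is an NSPN for which every player has infinitely many
peers iff $\sigma = \nu^p$ for a weight function $p$ that takes each of
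its values infinitely often.
\end{theorem}

The proof has two parts. I first show that no transfer among peers can
improve a settled game in the sense of the nucleolus. I then consider the
net transfers between classes of peers that are possible within the
positive core of some settled game. Settled games can be placed side by
side, so these transfers form a convex cone, and $p$ is obtained by
supporting it. Merging populations to get a convex cone is familiar from
the characterizations of scoring rules by Young (1975) and Pivato (2013).
The real weights that work for finitely many transfers are combined in an
ultrapower, as McGee (1994) and Halpern (2010) do in representing
conditional probabilities by nonstandard ones.

The weights are unique in the following sense.

\begin{proposition}\label{unique}
Suppose that $p$ and $p'$ take each of their values infinitely often.
Then $\nu^p = \nu^{p'}$ iff $p(P) - p(Q)$ and $p'(P) - p'(Q)$ have the
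same sign for all disjoint finite sets $P$ and $Q$ with $|P| = |Q|$.
\end{proposition}

\begin{proof}
Let $|P| = |Q| = m \ge 1$. Consider the normalized game $u_{P,Q}$ on
$P \cup Q$ whose value on a proper coalition is $1$ if the coalition
consists of one member of $P$ and one of $Q$, and $-1$ otherwise. By
(\ref{pc}), its positive core consists of the vectors equal to $t$ on $P$
and $-t$ on $Q$, with $|t| \le 1/m$. The rule $\nu^p$ picks $t = 1/m$,
$0$, or $-1/m$ according as $p(P) - p(Q)$ is positive, zero, or negative.
Thus, the rule determines the signs.

Conversely, suppose that the signs agree. Then $p_i = p_j$ iff
$p'_i = p'_j$. If $d$ is an integer vector with $d(N) = 0$, then replacing
each $i$ by $|d_i|$ players of the same weight shows that $p \cdot d$ and
$p' \cdot d$ have the same sign. For each $\alpha$, the vectors $d$ in P2
form a cone generated by finitely many integer vectors, and it suffices
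to check P2 on these. So the two rules have the same settled games.
\end{proof}

Are infinitesimals really needed? The next example uses the
well-foundedness argument with which Halpern (2010) shows that some
conditional probabilities have no lexicographic representation.

\begin{example}
Partition $U$ into infinite sets $U_0, U_1, \ldots$, and let
$p_i = \epsilon^{-t}$ for $i \in U_t$. Suppose that $\nu^p$ could also be
obtained by maximizing a well-ordered sequence $(p^\beta)$ of real weight
functions lexicographically over the positive core, and then minimizing
$\theta$. The games $u_{P,Q}$ show that $p(P) - p(Q)$ has the sign of the
first nonzero $p^\beta(P) - p^\beta(Q)$, and is zero iff there is none.
In particular, each $p^\beta$ is constant on each $U_t$. For $t \ge 1$,
let $\beta_t$ be the first index at which the weights of $U_t$ and $U_0$
differ; at that index $U_t$ has the larger weight.

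Let $Q$ consist of $k$ members of $U_t$, and let $P$ consist of one
member of $U_{t+1}$ and $k-1$ members of $U_0$. Then $p(P) > p(Q)$ for
all $k$. If $\beta_{t+1} \ge \beta_t$, the first nonzero difference would
be negative for large $k$. Thus $\beta_1 > \beta_2 > \cdots$, which is
impossible.
\end{example}

The assumption about peers cannot be dropped from
Theorem~\ref{classify}.

\begin{example}\label{wild}
Carry out the construction of Example~\ref{finite} on a finite set
$R \subset U$, using the values $-1$ and $-2$ in place of $2$ and $1$. Now
$0$ is in the core of $u$, so the resulting NSPN on $R$ selects from the
positive core. By Theorem~\ref{extend}, it extends to an infinite $U$.
The members of $R$ are peers of each other. If the extension were
$\nu^p$, then $p$ would be constant on $R$, and the extension would agree
with $\nu$ on $u$. It does not.
\end{example}

\section{Discussion}\label{discussion}

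These results separate the two roles of anonymity in Sobolev's theorem.
For positive excesses it is redundant. For the other excesses, given
replication, all it does is make the weights equal. Two issues remain.
\begin{itemize}
\item Players with few peers: I have not given a formula for all NSPN's.
By Theorem~\ref{extend}, such a formula would have to cover every NSPN on
a finite universe that selects from the positive core, including those
that, like Example~\ref{wild}, make an exception for a single game.
\item The number of additional players: The proof of Theorem~\ref{main}
uses more and more players as the ratio between the largest and the
smallest positive excess grows. I do not know whether, for each $n$, some
finite universe forces the conclusion for all $n$-person games.
\end{itemize}

\appendix

\section{Appendix: Proofs}

Each result from the main text is restated before it is proved. The only
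normalized one-person game is the zero game, which is always settled, so
I assume that games have at least two players where this matters.

\restate{Proposition}{priority}{Every priority rule is an NSPN. A
normalized game is settled for $\nu^p$ iff it satisfies P1 and P2.}

\begin{proof}
Clearly $\nu^p$ satisfies COV. Suppose that $\nu^p(u) = 0$. Then
$0 \in C_+(u)$, which is P1. Let $\alpha$ and $d$ be as in P2. By P1, $d$
vanishes on the coalitions where $u$ is positive. By (\ref{pc}),
$\eta d \in C_+(u)$ for small real $\eta > 0$, so $p \cdot d \le 0$. If
$p \cdot d = 0$, then $\eta d$ also maximizes $p \cdot x$. For small
$\eta$, the members of $\D_\alpha(u)$ still have the largest excesses at
$\eta d$, and none of these has increased. By the minimality of
$\theta(u)$, none has decreased. This proves P2.

For the converse, it now suffices to show that if $u$ and $u - x$ are
both normalized and satisfy P1 and P2, then $x = 0$. By
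Lemma~\ref{compare}(a), $u \vee 0 = (u-x) \vee 0$. Hence $x$ is
nonnegative on $\D_0(u)$, and $p \cdot x \le 0$. By symmetry,
$p \cdot x = 0$. If $x \ne 0$, let $\gamma \le 0$ be the largest value
that either game takes on a coalition where they differ; say that $u$
takes it. Then $x$ is nonnegative on $\D_\gamma(u)$ and does not vanish
there, contradicting P2.

Finally, P1 and P2 pass to projections, by (\ref{trace}). So S3 holds.
\end{proof}

From now on, $\sigma$ is an NSPN on an infinite universe. For a
normalized game $u$ and distinct players $i$ and $j$, let
$$s_{ij}(u) = \max\{u(S) : i \in S,\ j \notin S\}.$$
The following lemma is due to Orshan (1994) and OS. I give a direct proof.

\begin{lemma}\label{pairs}
If $u$ is settled and $s_{ij}(u) > 0$, then $s_{ji}(u) = s_{ij}(u)$.
\end{lemma}

\begin{proof}
The projection $u \pr \{i,j\}$ is settled, and its values on the
singletons are $s_{ij}$ and $s_{ji}$. Let $m_{ij} = s_{ij} + s_{ji}$. By
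S1, there is exactly one settled game on $\{i,j\}$ for each value of
$m_{ij}$. By S2, there are reals $a_{ij}$ with $a_{ij} + a_{ji} = 1$ such
that $s_{ij} = a_{ij}m_{ij}$ whenever $m_{ij} \ge 0$, and the settled
games on $\{i,j\}$ with $m_{ij} < 0$ are positive multiples of each
other. I must show that $a_{ij} = 1/2$, and that the latter games have no
positive value.

Consider any three players, say $1$, $2$, and $3$. A normalized game on
them is given by the six variables $f_i = u(\{i\})$ and
$h_i = u(\{1,2,3\} \setminus \{i\})$, and $s_{ij} = \max(f_i,h_j)$. Let
$g_i = f_i + h_i$, $F = f_1+f_2+f_3$, and $G = g_1+g_2+g_3$. Note that
$m_{ij} \ge \max(g_i,g_j)$. Subtracting a vector with sum $0$ does not
change $(g_1,g_2,g_3,F)$, so by S1 every value of this quadruple occurs in
some settled game.

\medskip\noindent{\bf Step 1:} \emph{If $\{i,j,k\} = \{1,2,3\}$, then
neither $a_{ki} = a_{kj} = 0$ nor $a_{ik} = a_{jk} = 0$.}
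Suppose that $a_{ki} = a_{kj} = 0$. Take a settled game with
$g_1,g_2,g_3 > 0$ and $F < g_i + g_j$. Then
$\max(f_k,h_i) = \max(f_k,h_j) = 0$. Hence $f_i \ge g_i$ and
$f_j \ge g_j$, so $f_k < 0$, so $h_i = h_j = 0$. This gives
$a_{ij} = g_i/(g_i+g_j)$, which cannot hold for all choices of $g_i$ and
$g_j$. The other case is the same, with $f$ and $h$ interchanged.

\medskip\noindent{\bf Step 2:} \emph{$a_{ij} = 1/2$.}
In a settled game with $g_1,g_2,g_3 > 0$, each of the three pairs
$\{i,j\}$ gives an equation $a_{ji}X = a_{ij}Y$, where
$X \in \{f_i,h_j\}$ is a variable that attains $s_{ij}$ and
$Y \in \{f_j,h_i\}$ is one that attains $s_{ji}$. There are finitely many
possible systems of three such equations. If a system is linearly
independent, then its solutions form a three-dimensional space. The
images of finitely many such spaces cannot cover the nonempty open set of
quadruples with
$$g_1 > g_2 > g_3 > 0, \qquad |2F - G| < g_1 - g_3.$$
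So some settled game with a quadruple in this set has dependent equations.

View each equation as an edge joining its variables $X$ and $Y$. Suppose
that the edges used in a dependency form a forest. Each leaf must have
coefficient $0$ in its equation, which then says that the other endpoint
is $0$. No component is a single edge, since $a_{ij} + a_{ji} = 1$. If two
leaves have a common neighbor $f_k$ or $h_k$, we contradict Step~1. The
only other possibility is a path with three edges. But then both ends of
the middle edge are $0$, although their sum is some $m_{ij} > 0$.

Thus, the edges contain a cycle. Every edge has the form $f_if_j$,
$h_ih_j$, or $f_ih_i$. A triangle on the $f_i$'s would give
$$2F = m_{12} + m_{13} + m_{23} \ge 2g_1 + g_2 = G + g_1 - g_3,$$
and a triangle on the $h_i$'s would give the same bound for $2(G-F)$.
Both are excluded. So some edge $f_kh_k$ is used by both pairs containing
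$k$. Then $g_k = m_{kj} \ge g_j$ for $j \ne k$, so $k = 1$, and
$a_{12} = f_1/g_1 = a_{13}$. By symmetry, $a_{ij}$ depends only on $i$.
Since $a_{ij} + a_{ji} = 1$ for all three pairs, $a_{ij} = 1/2$.

\medskip\noindent{\bf Step 3:} \emph{Negative sums.}
Take the settled game with $g_1 = g_2 = F = -1$ and $g_3 = 0$, and let
$t = h_3 = -f_3$. These conditions are symmetric in $f$ and $h$, and
interchanging $f$ and $h$ just interchanges $s_{ij}$ and $s_{ji}$. So it
suffices to do the calculation for $t \ge 0$. We have $h_1 = f_2 - t$ and
$h_2 = f_1 - t$. Since $m_{13} \ge g_3 = 0$, Step~2 gives
$s_{31} = s_{13}$, that is,
$$\max(f_2,0) - t = \max(f_1,t) \ge \max(f_1,0).$$
The same holds with $1$ and $2$ interchanged. Hence $t = 0$ and
$\max(f_1,0) = \max(f_2,0)$. Now $s_{12} = f_1$ and $s_{21} = f_2$ have
sum $-1$, so neither is positive.
\end{proof}

\begin{lemma}\label{cover}
If $u$ is settled and $\max u > 0$, then every player belongs to some top
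coalition and is missing from some top coalition.
\end{lemma}

\begin{proof}
Let $S$ be a top coalition. For all $i \in S$ and $j \notin S$,
Lemma~\ref{pairs} gives a top coalition that contains $j$ but not $i$.
\end{proof}

\restate{Lemma}{floor}{If $u$ is settled, $c > 0$, and $\pi$ is
injective, then $\pi(u \vee c)$ is settled.}

\begin{proof}
Let $u$ be a game on $N$. It suffices to consider the case that $\pi(N)$
is disjoint from $N$, since the general case follows by applying this one
twice. Write $i^*$ for $\pi(i)$ and $T^*$ for $\pi(T)$. Fix
$K > \max(c, \max u)$. Define a normalized game $w$ on $M = N \cup N^*$ by
giving each proper coalition $S \cup T^*$ the value
$$w(S \cup T^*) = \begin{cases}
u(S) - K|S \bigtriangleup T| & \mbox{if $S$ is proper in $N$,}\\
c & \mbox{if $S = \emptyset$ or $S = N$.}
\end{cases}$$
Let $y = \sigma(w)$ and $e = w - y$. Let $\delta_i = y_{i^*}$ and
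$z_i = y_i + y_{i^*}$, so that $z(N) = 0$. For $S$ proper in $N$,
\begin{equation}\label{mixed}
e(S \cup T^*) = u(S) - z(S) + \sum_{j \in S \setminus T}(\delta_j - K)
+ \sum_{j \in T \setminus S}(-\delta_j - K).
\end{equation}
The other proper coalitions have excesses
\begin{equation}\label{pure}
e(T^*) = c - \delta(T), \qquad e(M \setminus T^*) = c + \delta(T)
\qquad (T \ne \emptyset).
\end{equation}
In particular, $\max e \ge c > 0$.

I first show that $|\delta_i| \le K$. Suppose that $\delta_i > K$. By
Lemma~\ref{cover}, some top coalition of $e$ contains $i^*$. It is not
$\{i^*\}$, whose excess is negative. Removing $i^*$ leaves a proper
coalition and raises the excess by at least $\delta_i - K > 0$, a
contradiction. If $\delta_i < -K$, then in the same way we can add $i^*$
to a top coalition that misses it.

Thus, for fixed $S$, (\ref{mixed}) is largest when $T = S$, and
$e \pr N = u - z$. This game is settled, as is $u$. By S1, $z = 0$.

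Next consider the pair $i,i^*$. A coalition as in (\ref{mixed}) that
contains $i$ but not $i^*$ has excess at most
$\max u + \delta_i - K$, which is less than
$e(M \setminus \{i^*\}) = c + \delta_i$. Similarly, one that contains
$i^*$ but not $i$ has excess less than $e(\{i^*\})$. So only the
coalitions in (\ref{pure}) matter, and
$$s_{ii^*}(e) = c + \delta_i + \sum_{j \ne i}\max(\delta_j,0), \qquad
s_{i^*i}(e) = c - \delta_i + \sum_{j \ne i}\max(-\delta_j,0).$$
The sum of these numbers is at least $2c$, so they are equal, by
Lemma~\ref{pairs}. That is, $\delta_i + \delta(N) = 0$ for all $i$.
Summing over $i$ gives $\delta(N) = 0$, and hence $\delta = 0$.

It follows that $y = 0$, so $w \pr N^*$ is settled. By the choice of $K$,
this projection is $\pi(u \vee c)$.
\end{proof}

Call a game \emph{transitive} if the permutations of its players that
preserve it act transitively on them.

\begin{lemma}\label{symmetric}
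If $w$ is normalized and transitive, and $\min(w - \sigma(w)) > 0$, then
$w$ is settled.
\end{lemma}

\begin{proof}
Let $y = \sigma(w)$, and let $\pi$ be a permutation that preserves $w$.
Lemma~\ref{floor}, with $c = \min(w-y)$, shows that
$\pi(w - y) = w - \pi y$ is settled. By S1, $\pi y = y$. So $y$ is
constant, and its entries sum to $0$.
\end{proof}

\begin{lemma}[Sobolev 1975]\label{embed}
Every Kohlberg game $v$ on $N$ is the projection of a transitive Kohlberg
game $w$ on some $M \supseteq N$, with $\max w = \max v$ and
$\min w = \min v$.
\end{lemma}

\begin{proof}
Let $\alpha_1 > \cdots > \alpha_r$ be the values of $v$ on proper
coalitions. Since $\D_{\alpha_l}(v)$ is balanced, its members can all be
listed, with repetitions, as $S_{l,1}, \ldots, S_{l,m_l}$, in such a way
that every player occurs the same number $k_l$ of times, where
$0 < k_l < m_l$. Let $M$ consist of the tuples $(J_1, \ldots, J_r)$ such
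that $J_l$ is a $k_l$-element subset of $\{1, \ldots, m_l\}$. Identify
$i \in N$ with the tuple given by $J_l = \{j : i \in S_{l,j}\}$. Distinct
players get distinct tuples, since the last list contains all
singletons. Identify the other tuples with new players.

Let $C_{l,j}$ consist of the tuples with $j \in J_l$. These are distinct
proper coalitions, and the trace of $C_{l,j}$ on $N$ is $S_{l,j}$. Let $w$
be the normalized game with $w(C_{l,j}) = \alpha_l$ and value $\alpha_r$
on all other proper coalitions. Then $w \pr N = v$. Permuting the indices
within each list preserves $w$, and these permutations act transitively
on $M$. So each level set of $w$ covers all players equally often, and is
balanced.
\end{proof}

\restate{Theorem}{main}{If $U$ is infinite and $\sigma$ is an NSPN on
$U$, then $\sigma(v) \in C_+(v)$ for every game $v$.}

\begin{proof}
For $0 < \gamma \le 1$, consider the following statement:
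\begin{quote}
$H(\gamma)$: If $u$ is settled and $\max u > 0$, then $\D_\alpha(u)$ is
balanced for all $\alpha \ge \gamma \max u$.
\end{quote}
I show that $H(1)$ holds and that $H(\gamma)$ implies $H(2\gamma/3)$. It
follows that all level sets of a settled game at positive heights are
balanced, as required.

For $H(1)$, let $u$ be a settled game on $N$ with $A = \max u > 0$. Let
$f$ be the game with value $1$ on the top coalitions of $u$ and $0$
elsewhere, and let $x = \nu(f)$. Apply Lemma~\ref{embed} to $f - x$ to get
a game $w_0$ on $M$. For small $\eta > 0$, let $w$ be the normalized game
equal to $A - \eta + \eta w_0$ on proper coalitions. Let $y = \sigma(w)$
and $\rho = \max w - \min w$.

One of any two complementary coalitions has $y(S) \le 0$, so
$\max(w-y) \ge \min w > 0$. By Lemma~\ref{cover}, each player $i$ is in a
top coalition $S$ of $w - y$. If $S = \{i\}$, then
$w(\{i\}) - y_i \ge \min w$. Otherwise, the excess of $S$ is at least that
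of $S \setminus \{i\}$. In both cases $y_i \le \rho$. Hence
$$\min(w-y) \ge \min w - |M|\rho.$$
As $\eta \to 0$, the set $M$ is fixed, $\min w \to A$, and $\rho \to 0$.
By Lemma~\ref{symmetric}, $w$ is settled for small $\eta$. For small
$\eta$ we also have $w \pr N = (u \vee (A - \eta)) - \eta x$, and
$u \vee (A-\eta)$ is settled by Lemma~\ref{floor}. By S1, $x = 0$. Thus
$f$ is a Kohlberg game, and the top coalitions of $u$ form a balanced
family.

Now assume $H(\gamma)$, and suppose that a settled game $u$ with
$A = \max u > 0$ violates $H(2\gamma/3)$. Let $\alpha$ be the largest
height at which the level set of $u$ is not balanced, so that
$2\gamma A/3 \le \alpha \le A$. Choose $c < \alpha$ such that
$2c - \alpha > \gamma A/2$. The game $v = u \vee c$ is settled, by
Lemma~\ref{floor}, and has the same level sets as $u$ at heights at least
$\alpha$. Let $x = \nu(v)$. By Lemma~\ref{compare},
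$$\max(v-x) \le A, \qquad \min(v-x) \ge 2c - \alpha > \gamma A/2.$$
Apply Lemma~\ref{embed} to $v - x$ to get a game $w$. With $B = \max w$,
we have $\min w > \gamma B/2 > 0$.

Let $y = \sigma(w)$. The top coalitions of $w$ form a balanced family, so
$y$ is not positive on all of them, and $\max(w-y) \ge B$. By $H(\gamma)$,
the top coalitions of $w-y$ also form a balanced family, so the same
argument gives $B \ge \max(w-y)$. Thus $\max(w-y) = B$, and by
$H(\gamma)$ the level sets of $w-y$ at heights at least $\gamma B$ are
balanced. Lemma~\ref{compare}(b) now gives
$$\min(w-y) \ge 2\min(\min w, \gamma B) - \gamma B > 0.$$
By Lemma~\ref{symmetric}, $w$ is settled, and so is its projection
$v - x$. By S1, $x = 0$. But then $v$ is a Kohlberg game, and
$\D_\alpha(u) = \D_\alpha(v)$ is balanced, a contradiction.
\end{proof}

\restate{Theorem}{extend}{Let $U$ be infinite and let $R \subseteq U$. An
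NSPN on $R$ extends to an NSPN on $U$ iff it selects from the positive
core.}

\begin{proof}
Necessity is Theorem~\ref{main}. For sufficiency, first note that if
$0 \in C_+(u)$, then $0 \in C_+(u \pr Q)$ by (\ref{trace}), and it follows
from (\ref{pc}) that
\begin{equation}\label{slice}
C_+(u \pr Q) = \{x \in \R^Q : (x,0) \in C_+(u)\}.
\end{equation}

Let $\tau$ be an NSPN on $R$ that selects from the positive core, and fix
a linear order on $U \setminus R$. Declare a normalized game $u$ on $N$ to
be settled if
\begin{itemize}
\item[(i)] $0$ is in $C_+(u)$ and lexicographically maximizes
$(x_i)_{i \in N \setminus R}$ over $C_+(u)$, and
\item[(ii)] $N \cap R = \emptyset$ or $\tau(u \pr (N \cap R)) = 0$.
\end{itemize}
S2 is clear. For S3, (i) passes to projections by (\ref{slice}), and (ii)
does because $\tau$ is consistent. For S1, given $v$, choose a
lexicographic maximizer $x$ in $C_+(v)$, and let $Q = N \cap R$. Any $x'$
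such that $v - x'$ satisfies (i) agrees with $x$ outside $Q$. If
$Q \ne \emptyset$, then (ii) holds for such an $x'$ iff
$x' = x + (\tau((v-x) \pr Q), 0)$. This vector is in $C_+(v)$, by
(\ref{slice}) and the assumption on $\tau$, so it does satisfy (i). Thus,
we have an NSPN on $U$, and it agrees with $\tau$ when $N \subseteq R$.
\end{proof}

\restate{Theorem}{classify}{A solution $\sigma$ is an NSPN for which every
player has infinitely many peers iff $\sigma = \nu^p$ for a weight
function $p$ that takes each of its values infinitely often.}

\noindent\emph{Proof.}
If $p_i = p_j$, then $\nu^p$ agrees with $\nu$ on games on $\{i,j\}$, so
$i$ and $j$ are peers. Together with Proposition~\ref{priority}, this
proves one direction.

For the other, suppose that $\sigma$ is an NSPN for which every player has
infinitely many peers. In the constructions below, I specify a normalized
game $w$ by listing the values of some proper coalitions, and give all
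other proper coalitions the value $-K$, where $K > 0$ is large. In each
case, the level sets of $w$ at positive heights are balanced. Hence, by
Theorem~\ref{main} and (\ref{pc}), the vector $y = \sigma(w)$ satisfies
\begin{equation}\label{bound}
y(S) \ge \min(w(S),0) \mbox{ for all $S$}, \qquad
y(S) = 0 \mbox{ if } w(S) > 0.
\end{equation}
Whenever $y$ has a bound that does not depend on $K$, I take $K$ so large
that every unlisted coalition has a smaller excess at $y$ than every
listed one.

\begin{lemma}\label{replace}
A settled game remains settled if one of its players is replaced by a peer
who is not already in the game.
\end{lemma}

\begin{proof}
Let $u$ be settled on $N$, and let $i^* \notin N$ be a peer of $i \in N$.
Let $\hat S = S \cup \{i^*\}$ if $i \in S$, and $\hat S = S$ otherwise. On
$N \cup \{i^*\}$, list $w(\hat S) = u(S)$ for $S$ proper in $N$. The level
sets at positive heights are balanced because those of $u$ are. Define
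$z \in \R^N$ by $z(S) = y(\hat S)$. Then $z(N) = 0$, so (\ref{bound})
bounds $z$ independently of $K$.

The unlisted coalitions are those that contain exactly one of $i$ and
$i^*$. Hence
$$s_{ii^*}(w-y) - s_{i^*i}(w-y) = y_{i^*} - y_i.$$
The left side is $0$, since $i$ and $i^*$ are peers. So
$y_i = y_{i^*} = z_i/2$, and $y$ is bounded as well. For large $K$, the
projection of $w-y$ on $N$ is $u - z$. Thus $z = 0$ and $y = 0$. The
projection of $w$ on $(N \setminus \{i\}) \cup \{i^*\}$ is the required
game.
\end{proof}

Applying Lemma~\ref{replace} to two-person games shows that two distinct
peers of a player are peers of each other. So $U$ is partitioned into
infinite classes of peers, which I call \emph{types}. Moving the players
one at a time, first to new players and then to their destinations, shows
that $\pi u$ is settled whenever $u$ is settled and $\pi$ is an injection
that preserves types. The \emph{blocks} of $N$ are its nonempty
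intersections $N_t$ with the types $t$.

\begin{lemma}\label{pinned}
Let $u$ be a settled game on $N$. If $N$ has only one block, or if $u$ is
positive on every block, then $u$ is a Kohlberg game.
\end{lemma}

\begin{proof}
Let $v = u - \nu(u)$. By S1, it suffices to show that $v$ is settled. By
Theorem~\ref{main}, $v \vee 0 = u \vee 0$, so if there are several blocks,
then $v$ is positive on each of them.

Apply Lemma~\ref{embed} to $v$ to get a game $w_0$ on $M$. Let $\T$ be the
set of types in $N$. Regard $M \times \T$ as a set of players, where
$(q,t)$ has type $t$, and $(i,t)$ is $i$ itself if $i \in N_t$. List
$w(C \times \T) = w_0(C)$ for $C$ proper in $M$. If $|\T| \ge 2$, also
list each $M \times \{t\}$, with the common value
$\min_{t'} v(N_{t'}) > 0$. These last coalitions form a partition, so the
level sets at positive heights are balanced. For large $K$, we have
$w \pr N = v$.

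The permutations that preserve $w_0$ act on $M \times \T$, where they
preserve both $w$ and the types. By S1, they preserve $y$. So $y$ is
constant on each $M \times \{t\}$. Moreover, $y(M \times \{t\}) = 0$, by
efficiency if $|\T| = 1$ and by (\ref{bound}) otherwise. Thus $y = 0$, and
$v$ is settled.
\end{proof}

\begin{lemma}\label{within}
Let $u$ be a settled game on $N$, and let $\alpha \in \R$. If
$d \in \R^N$ vanishes on every block and is nonnegative on
$\D_\alpha(u)$, then $d$ vanishes on $\D_\alpha(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pinned}, we can assume that there are at least two blocks.
Let $N^*$ be a disjoint copy of $N$, with $i^*$ of the same type as $i$.
Choose $L > 0$ with $-L < \min u$. On $N \cup N^*$, list
\begin{align*}
w(S \cup S^*) &= u(S) && \mbox{for $S$ proper in $N$,}\\
w(N) = w(N_t^*) &= 1 && \mbox{for each block $N_t$,}\\
w(\{i^*\}) &= -L && \mbox{if $\{i\}$ is not a block.}
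\end{align*}
The coalitions in the second line form a partition, so the level sets at
positive heights are balanced. Let $\delta_i = y_{i^*}$ and
$z_i = y_i + y_{i^*}$. By (\ref{bound}), $\delta(N_t) = 0$,
$\delta_i \ge -L$, and $z$ is bounded. So $y$ is bounded independently of
$K$. For large $K$, the projection of $w-y$ on $N$ is $u-z$, and hence
$z = 0$.

Suppose that $\delta \ne 0$. Then there are $i$ and $j$ in the same block
with $\delta_i < 0 < \delta_j$. Let $Q = \{i,i^*,j,j^*\}$. Let $b$ be the
vector that is $1$ at $i^*$ and $j$, $-1$ at $i$ and $j^*$, and $0$
elsewhere. It vanishes on all listed coalitions except $\{i^*\}$, where it
is positive, and $\{j^*\}$. The excess $\gamma = -L - \delta_i$ of
$\{i^*\}$ is greater than that of $\{j^*\}$ and those of the unlisted
coalitions. So $b$ is nonnegative on $\D_\gamma(w-y)$ and does not vanish
there. By (\ref{trace}), the settled game $(w-y) \pr Q$ is not a Kohlberg
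game. Since $Q$ has only one block, this contradicts Lemma~\ref{pinned}.

Thus $y = 0$, and $w \pr N^*$ is settled. This game is a copy of the game
$u'$ that has value $\max(u(N_t),1)$ on each block $N_t$ and agrees with
$u$ elsewhere. By Lemma~\ref{pinned}, $u'$ is a Kohlberg game. The family
$\D_\alpha(u')$ consists of $\D_\alpha(u)$ and possibly some blocks. So
$d$ is nonnegative on this balanced family, and hence vanishes on it.
\end{proof}

\begin{lemma}\label{sum}
If $u$ and $u'$ are settled games on disjoint sets $N$ and $N'$, and
$\alpha \le 0$, then there is a settled game $w$ on $N \cup N'$ with
$$\D_\alpha(w) = \D_\alpha(u) \cup \D_\alpha(u') \cup \{N,N'\}.$$
\end{lemma}

\begin{proof}
List $w(S) = u(S)$ for $S$ proper in $N$, and $w(S) = u'(S)$ for $S$ proper
in $N'$. Also list $w(N) = w(N') = B$, where $B$ is positive and exceeds
all the other values. Each nonempty level set at a positive height
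contains $N$ and $N'$. It is balanced, since the coefficients of $N$ and
$N'$ can be chosen to make the coverage of the two sets equal. By
(\ref{bound}), $y(N) = y(N') = 0$ and $y$ is bounded independently of $K$.
For large $K$, the projections of $w-y$ on $N$ and $N'$ are $u$ and $u'$
minus the restrictions of $y$. By S1, $y = 0$. Taking $K > -\alpha$ gives
the stated level set.
\end{proof}

I can now construct the weights. For $d \in \R^N$, let $\bar d$ be the
finitely supported function on types given by $\bar d(t) = d(N \cap t)$.
Let
$$\C = \{\bar d : d(N) = 0, \mbox{ and $d$ is nonnegative on $\D_0(u)$ for
some settled $u$ on $N$}\},$$
where $N$ ranges over all finite nonempty sets of players. Clearly $\C$
contains $0$ and is closed under multiplication by positive reals. Any two
of its elements have witnesses on disjoint sets of players, since settled
games can be relabeled within types. By Lemma~\ref{sum} with $\alpha = 0$,
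their sum is in $\C$. Thus, $\C$ is a convex cone.

Let $F$ be a finite subset of $\C$. If $X \in F$ and $-X \notin \C$, then
$-X$ is not in the cone generated by $F$. By Farkas' lemma, there are real
weights on the types whose inner product is nonpositive with every element
of $F$ and negative with $X$. Let $p^F$ be the sum of these weights over
all such $X$. Choose an ultrafilter on the set of finite subsets of $\C$
that contains $\{F : X \in F\}$ for each $X \in \C$. Let $\R^*$ be the
corresponding ultrapower of $\R$, and give each player of type $t$ the
weight represented by $(p^F(t))_F$. The resulting function $p$ takes each
of its values infinitely often. Since $\bar d$ has finite support,
\begin{equation}\label{support}
\mbox{if $\bar d \in \C$, then $p \cdot d \le 0$, with equality only if
$-\bar d \in \C$.}
\end{equation}

It remains to show that every game $u$ that is settled for $\sigma$
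satisfies P1 and P2, for then Proposition~\ref{priority} and S1 give
$\sigma = \nu^p$. P1 holds by Theorem~\ref{main}. For P2, let
$\alpha \le 0$, and suppose that $d(N) = 0$ and that $d$ is nonnegative on
$\D_\alpha(u)$. Since $\D_0(u) \subseteq \D_\alpha(u)$, we have
$\bar d \in \C$, so $p \cdot d \le 0$.

Suppose that $p \cdot d = 0$. By (\ref{support}), there are a settled game
$u'$ on a set $N'$ and a vector $d'$ such that $d'(N') = 0$, $d'$ is
nonnegative on $\D_0(u')$, and $\bar d' = -\bar d$. We can take $N'$
disjoint from $N$. After multiplying $u'$ by a large positive number, we
can also assume that $\D_\alpha(u') = \D_0(u')$. Let $w$ be as in
Lemma~\ref{sum}. The vector $(d,d')$ is nonnegative on $\D_\alpha(w)$ and
vanishes on every block of $N \cup N'$. By Lemma~\ref{within}, it vanishes
on $\D_\alpha(w)$. In particular, $d$ vanishes on $\D_\alpha(u)$, as P2
requires. \hfill$\Box$

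\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{2pt}}
\item Davis, M. and M. Maschler (1965). The kernel of a cooperative game.
\emph{Naval Research Logistics Quarterly} 12, 223--259.
\item Halpern, J.~Y. (2010). Lexicographic probability, conditional
probability, and nonstandard probability. \emph{Games and Economic
Behavior} 68, 155--179. arXiv:cs/0306106.
\item Kohlberg, E. (1971). On the nucleolus of a characteristic function
game. \emph{SIAM Journal on Applied Mathematics} 20, 62--66.
\item McGee, V. (1994). Learning the impossible. In E. Eells and B. Skyrms
(Eds.), \emph{Probability and Conditionals}. Cambridge University Press.
\item Orshan, G. (1993). The prenucleolus and the reduced game property:
equal treatment replaces anonymity. \emph{International Journal of Game
Theory} 22, 241--248.
\item Orshan, G. (1994). Non-symmetric prekernels. Discussion Paper 60,
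Center for Rationality, The Hebrew University of Jerusalem.
\item Orshan, G. and P. Sudh\"olter (2010). The positive core of a
cooperative game. \emph{International Journal of Game Theory} 39, 113--136.
\item Orshan, G. and P. Sudh\"olter (2012). Nonsymmetric variants of the
prekernel and the prenucleolus. \emph{International Journal of Game
Theory} 41, 809--828.
\item Peleg, B. and P. Sudh\"olter (2007). \emph{Introduction to the Theory
of Cooperative Games} (2nd ed.). Springer.
\item Pivato, M. (2013). Variable-population voting rules. \emph{Journal of
Mathematical Economics} 49, 210--221.
\item Schmeidler, D. (1969). The nucleolus of a characteristic function
game. \emph{SIAM Journal on Applied Mathematics} 17, 1163--1170.
\item Sobolev, A.~I. (1975). The characterization of optimality principles
in cooperative games by functional equations (in Russian).
\emph{Mathematical Methods in the Social Sciences} 6, 94--151.
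\item Sudh\"olter, P. (1993). Independence for characterizing axioms of the
pre-nucleolus. Working Paper 220, Institute of Mathematical Economics,
University of Bielefeld.
\item Sudh\"olter, P. and B. Peleg (2000). The positive prekernel of a
cooperative game. \emph{International Game Theory Review} 2, 287--305.
\item Young, H.~P. (1975). Social choice scoring functions. \emph{SIAM
Journal on Applied Mathematics} 28, 824--838.
\end{list}

\end{document}
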